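# Exact Anchoring of Templates in Hybrid Control Systems by Smooth Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a single rank-deficient transition, such as a plastic impact, enables smooth feedback to remove any number of degrees of freedom in finite time. Specifically, consider a hybrid control system with constant-rank transitions and a *template*, that is, a family of feasible motions parameterized by a ball. The motions need not be periodic or stable. If the linearization transverse to the template is controllable, then an arbitrarily small, $C^\infty$, time-invariant state feedback makes every nearby execution land exactly on the template. Codimension two is a genuine exception, which disappears near a periodic orbit. For isolated transitions, landing occurs as soon as the accumulated rank loss reaches the codimension, and this is optimal. Simultaneous impacts are also allowed. If the template is already exponentially attracting, finite-time convergence can be obtained on its whole basin. The main tool is a theorem showing that, outside codimension two, homotopy is the only obstruction to assigning the transverse flow by feedback. We apply these results to a hopper with many masses and one actuator, to gaits with simultaneous footfalls, and to the anchoring of prescribed body dynamics.

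## I. Introduction

Animals and robots with many joints often move as if they had few. A running body, for instance, is well described by a mass on a spring. In the language of [1], [2], a low-dimensional *template* is embedded in a high-dimensional *anchor* as an attracting invariant subsystem. The basic synthesis question is which templates a given body can anchor, and with what kind of controller.

Burden, Revzen and Sastry [3] identified a mechanism for such reduction that is peculiar to hybrid systems. Resets can lose rank [4], and when iterates of the Poincaré map have constant rank, executions near a periodic orbit reach a subsystem in finite time. That subsystem is equivalent to a smooth flow, an observation since developed in several directions [5], [6]. They proposed that the mechanism could be designed into machines and may be exploited by animals. Their theorem, however, does not select the subsystem, and the rank bound supplied by the impacts is only the dimension of the smallest domain. Their examples of further reduction use fully actuated limbs or inputs that are updated at discrete events. Simultaneous transitions, which generally destroy differentiability [7], [8], are excluded from the theorem.

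Other approaches to anchoring have related limitations. Hybrid zero dynamics and its extensions impose outputs of suitable relative degree, together with an invariance condition at impact [9], [10]. Transverse linearization [11] and libraries of optimized motions [12] accommodate underactuation but give asymptotic convergence. Exact convergence or exact invariance has been enforced with non-Lipschitz feedback [13] or with controller variables that jump [14], [15]. In those designs the controller supplies the loss of information, which a smooth differential equation cannot do.

We show that the body's own impacts suffice. In Theorem 1 of Section III-B we determine which transverse flow maps a smooth feedback can produce along a family of trajectories. In Theorem 2 of Section III-C we use this freedom to feed the transverse coordinates, a few at a time, into the directions that the resets annihilate. A transversely controllable template is thereby made attracting in finite time, whatever the numbers of actuators and degrees of freedom. The theorem allows simultaneous impacts, and for isolated ones it uses the least possible number of transitions. In Theorem 3 of Section III-D we extend the conclusion to an entire basin of attraction. Section III-E shows that our two topological hypotheses cannot be dropped.

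Theorem 1 has several antecedents. Brunovský assigned the multipliers of periodic linear systems [16]. Brockett asked which flow maps feedback can generate [17], and Agrachev and Caponigro answered this for bracket-generating systems without drift [18]. Abdelgalil and Georgiou showed that a controllable time-invariant linear system can realize any transition matrix of positive determinant, but not by a gain that depends continuously on the matrix [19]. We need continuous dependence over a whole family of time-varying systems, and we show that the evident homotopy condition provides it. The proof draws on Coron's return method [20], on the insertion of loops into nondegenerate curves [21], [22], and on homotopies of bounded width [23].

In Section IV we apply these results to mechanical models. Section IV-A reduces a hopper with $n+1$ masses and one actuator to its gait in $n$ hops. Section IV-B makes nearly simultaneous footfalls exactly simultaneous. Section IV-C shows that one spare actuator can suffice to anchor prescribed body dynamics, and that any invertible return map of small enough dimension can be anchored near a controllable gait.

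## II. Preliminaries

We use standard differential topology [24]. *Smooth* means $C^\infty$, and submanifolds are embedded. A *ball* is a smoothly embedded closed Euclidean ball of any dimension, possibly a point. A statement holds *near* a set if it holds on some neighborhood of that set. An immersion that is injective on a compact set is an embedding near that set.

Let $Z\subset\Sigma$ be a submanifold of codimension $c$, and let $\Lambda\subset Z$ be compact. A *defining map* is a submersion $h$ from a neighborhood of $\Lambda$ to $\mathbb R^c$ whose zero set is the part of $Z$ in that neighborhood. Vector bundles over a ball are trivial. Hence, if $\Lambda$ is a ball, any list of functions that vanish on $Z$ and have independent differentials can be completed to a defining map.

We fix a tubular retraction $z$ onto $Z$. Each defining map $h$ then gives coordinates $(z,\zeta)$ near $\Lambda$, with $\zeta=h$. If a smooth map carries $Z$ into another such submanifold, its *normal Jacobian* is the derivative of its $\zeta$-component with respect to $\zeta$ at $\zeta=0$. Normal Jacobians multiply under composition.

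## III. Hybrid Control Systems

We define templates and state our assumptions in Section III-A. We then study the effect of feedback within one domain in Section III-B, around the cycle of domains in Section III-C, and on a basin of attraction in Section III-D.

### A. Boxes, Transitions, and Templates

A *hybrid control system* has finitely many domains, possibly of different dimensions. In each domain the state follows a vector field that depends smoothly on the state and on an input $u\in\mathbb R^p$, until it reaches a guard and is reset. Executions with $u=0$ are *nominal*. Any feedback already in use is absorbed into the nominal dynamics.

We will apply inputs only away from the guards. A *box* is an embedded copy of $\Sigma\times[0,1]$ in the interior of a domain, in which nominal executions traverse the segments $\{x\}\times[0,1]$. The second coordinate is the *phase* $s$, and nominally $\dot s>0$. For small inputs we may use $s$ as time, so that
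$$\frac{dx}{ds}=f(s,x,u),\qquad f(s,x,0)=0. \tag{1}$$

Fix disjoint boxes $\Sigma_j\times[0,1]$, indexed by a finite cyclic group. The *transition map* $S_j$ sends $x\in\Sigma_j$ to $x'\in\Sigma_{j+1}$ if the nominal execution leaving $(x,1)$ next meets a box at $(x',0)$. Thus $S_j$ accounts for all resets and uncontrolled motion between consecutive boxes.

**Definition 1.** A *template* consists of $r$-dimensional submanifolds $Z_j\subset\Sigma_j$ and balls $\Lambda_j\subset Z_j$ such that:

1. $S_j$ is defined and continuous near $\Lambda_j$;
2. $S_j$ maps a neighborhood of $\Lambda_j$ in $Z_j$ diffeomorphically onto an open subset of $Z_{j+1}$;
3. $S_j(\Lambda_j)\subset\Lambda_{j+1}$.

The balls form the *core*. We write $c_j=\dim\Sigma_j-r$, and we let $M$ denote the union of the nominal arcs through the $Z_j$.

A periodic orbit is a template with $r=0$. The germ of an invariant subsystem along a periodic orbit is a template whose core consists of points. In general the dynamics on the core may be multistable or chaotic.

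Requiring nominal invariance amounts to requiring feasibility. Indeed, if an embedded family of arcs is generated by inputs that vary smoothly over the family, those inputs extend to a feedback, which we may call nominal.

**Assumption 1.** Near each $\Lambda_j$ there is a submanifold $Y_j$, with $Z_j\subset Y_j\subset\Sigma_j$, on which $S_j$ is smooth and has constant rank.

The *loss* of the transition is
$$k_j=\dim Y_j-\operatorname{rank}(S_j|_{Y_j}).$$
We call the transition *isolated* if $Y_j=\Sigma_j$ near $\Lambda_j$. A single transverse guard crossing gives an isolated transition if the reset is a submersion, or if it has constant rank and the flow is not tangent to its image. Plastic impacts and liftoffs are the respective examples. For simultaneous impacts, $Y_j$ will be the set of states whose impacts coincide exactly.

An index $j$ is a *start* if $S_j$ is isolated and $\operatorname{rank}S_j\le\dim Y_i$ for every non-isolated transition $i$. When all transitions are isolated, every index is a start.

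In coordinates $(z,\zeta)$, the transverse linearization of (1) is
$$\frac{d\zeta}{ds}=B(s,z)u,\qquad B(s,z)=Dh(z)\,D_uf(s,z,0).$$
We say that the *rank test* holds at $(s,z)$ if the columns of the matrices $\partial_s^iB(s,z)$, $i\ge0$, span $\mathbb R^c$.

**Assumption 2.** For every $j$ and every $z\in\Lambda_j$, the rank test holds at some $s\in(0,1)$.

This is the classical controllability test [25]. It is unaffected by changes of coordinates and by feedback that vanishes on the template. For analytic systems it is equivalent to controllability of the transverse linearization over the box. It places no condition on directions tangent to the template, which may therefore include conserved quantities.

**Assumption 3.** Either every $\Lambda_j$ is a point, or no $c_j$ equals $2$.

A feedback in a box is *admissible* if it is a smooth function of $(x,s)$, has compact support in $\Sigma\times(0,1)$, vanishes on $Z\times(0,1)$, and keeps $\dot s>0$. Extended by zero, it is a smooth, memoryless, time-invariant state feedback. It changes neither the motions of the template nor the dynamics near the guards. Its *flow map* $\Phi:x(0)\mapsto x(1)$ is a diffeomorphism of $\Sigma$ that fixes $Z$ pointwise.

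### B. Flow Assignment

We first work in one box. Suppose the rank test holds at some phase for each point of a compact set $\Lambda\subset Z$. By compactness there is a smooth function $\beta\ge0$, compactly supported in $(0,1)$, such that the Gramian
$$W(s,z)=\int_0^s\beta(t)B(t,z)B(t,z)^\top dt \tag{2}$$
is invertible at $s=1$ for $z$ near $\Lambda$.

**Theorem 1 (Flow Assignment).** *Let $\Lambda\subset Z$ be compact, and suppose the rank test holds at some phase for each of its points. Suppose $c\ne2$ or $\Lambda$ is a point. Let $h$ and $g$ be defining maps, and set $G(z)=D_\zeta g(z,0)$ in the coordinates given by $h$. Then there is an admissible feedback with*
$$h\circ\Phi=g\quad\text{near }\Lambda$$
*if and only if $G:\Lambda\to GL(c)$ is homotopic to the constant map $I$.*

*In that case the feedback can be supported in any given neighborhood of $\Lambda\times[0,1]$, and it satisfies $|u|\le C|h|$ and $|h\circ\Phi|\le C|h|$ with $C$ independent of that neighborhood.*

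*Proof.* The condition is necessary because the normal Jacobians of the maps $x(0)\mapsto x(s)$ form a homotopy from $I$ to $G$. For sufficiency, in step (i) we solve the linearized problem using Lemma 4 from the Appendix. In (ii) we solve the nonlinear problem with open-loop inputs that depend on the initial state. In (iii) we show that these inputs are a feedback.

(i) Lemma 4 provides gains $K(\cdot,z)\in L^1$, continuous in $z\in\Lambda$, such that the solution of $X'=BKX$, $X(0)=I$, satisfies $X(1,z)=G(z)$. Each $X(s,z)$ is invertible.

Using a partition of unity in $z$, approximate $KX$ in $L^1$, uniformly on $\Lambda$, by a smooth matrix function $U(s,z)$. We take $U$ to be defined for $z$ near $\Lambda$ and to vanish for $s$ near $0$ and $1$. Then
$$\widetilde X(s,z)=I+\int_0^sB(t,z)U(t,z)\,dt$$
is as close to $X$ on $[0,1]\times\Lambda$ as we please.

(ii) From the initial state $(z,\zeta)$, apply to (1) the input
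$$u(s)=U(s,z)\zeta+\beta(s)B(s,z)^\top\lambda,\qquad\lambda\in\mathbb R^c. \tag{3}$$
The terminal value of $h$ is a smooth function of $(z,\zeta,\lambda)$ of the form
$$\widetilde X(1,z)\zeta+W(1,z)\lambda+O(|\zeta|^2+|\lambda|^2).$$
By the Implicit Function Theorem, this equals $g(z,\zeta)$ for a unique small $\lambda=\lambda(z,\zeta)$. The solution is smooth near $\Lambda$, vanishes at $\zeta=0$, and satisfies
$$D_\zeta\lambda(z,0)=W(1,z)^{-1}\big(G(z)-\widetilde X(1,z)\big).$$

(iii) Let $\Psi_s(x)$ be the state reached from $x$ at phase $s$ under these inputs. Then $\Psi_s$ fixes $Z$, and its normal Jacobian is
$$\widetilde X(s,z)+W(s,z)W(1,z)^{-1}\big(G(z)-\widetilde X(1,z)\big).$$
On $\Lambda$ this is close to $X(s,z)$, hence invertible if the approximation in (i) is good enough. Thus $(x,s)\mapsto(\Psi_s(x),s)$ is a local diffeomorphism along $\Lambda\times[0,1]$ and is the identity there. It is therefore a diffeomorphism between neighborhoods of that set.

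Composing (3) with the inverse diffeomorphism expresses the input as a smooth function of the current state and phase. This function vanishes on $Z$, so $|u|\le C|h|$ near $\Lambda$. Multiply it by a cutoff in $x$ that has small support and equals $1$ near $\Lambda$. The result is admissible, and executions starting close enough to $\Lambda$ are unchanged by the cutoff. Finally, $|dh/ds|$ is bounded by a multiple of $|h|$ that does not depend on the cutoff, so Grönwall's inequality gives the last estimate. ∎

### C. Exact Anchoring

We now arrange the transverse coordinates in a queue. Each transition deletes the last $k_j$ entries, and feedback places the survivors where the next transition will delete them in turn.

**Theorem 2 (Exact Anchoring).** *Let a template satisfy Assumptions 1–3. There are admissible feedbacks, arbitrarily small in magnitude and supported arbitrarily close to the core, with the following property. If $j$ is a start and*
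$$k_j+k_{j+1}+\dots+k_{j+\ell-1}\ge c_j, \tag{4}$$
*then every closed-loop execution that leaves box $j$ near $\Lambda_j$ enters box $j+\ell$ on the template.*

*In particular, if there is a start and some $k_i\ge1$, then all executions near the core land on $M$ within a bounded number of cycles.*

*Proof.* In step (i) we construct defining maps in which each transition acts as a shift. In (ii) we join them using Theorem 1. In (iii) we follow the nonzero coordinates around the cycle.

(i) Set $e_j=\dim Y_j-r$ and $\Lambda'_{j+1}=S_j(\Lambda_j)$, which is a ball. The kernel of $D(S_j|_{Y_j})$ has constant dimension $k_j$ and meets $TZ_j$ trivially. Hence near $\Lambda_j$ there is a submanifold $Y'$, with $Z_j\subset Y'\subset Y_j$, whose tangent spaces complement this kernel.

The map $S_j|_{Y'}$ is an immersion and is injective on $\Lambda_j$. After shrinking $Y'$, it is an embedding onto a submanifold $Q$ of dimension $r+e_j-k_j$, which contains $Z_{j+1}$ near $\Lambda'_{j+1}$. By the Rank Theorem, each fiber of $S_j|_{Y_j}$ near $\Lambda_j$ meets $Y'$. So $S_j|_{Y_j}$ is a submersion into $Q$ there.

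Choose a defining map $g^{j+1}$ for $Z_{j+1}$ near $\Lambda'_{j+1}$ such that $Q$ is the set where all but the last $e_j-k_j$ components vanish. Composing these last components with $S_j$ gives functions on $Y_j$ that vanish on $Z_j$ and have independent differentials. Extend them smoothly to $\Sigma_j$ near $\Lambda_j$. Form a defining map $h^j$ for $Z_j$ by listing, in order:

- $c_j-e_j$ functions that define $Y_j$;
- the $e_j-k_j$ functions just constructed;
- $k_j$ further functions that complete the list.

Then on $Y_j$,
$$g^{j+1}\circ S_j=\big(0,\dots,0,\;h^j_{c_j-e_j+1},\dots,h^j_{c_j-k_j}\big). \tag{5}$$

(ii) In box $j$, both $g^j$ and $h^j$ are defining maps near the ball $\Lambda'_j\subset\Lambda_j$. If $c_j=0$ there is nothing to do. Otherwise, negate one component of $g^j$ if necessary, so that the matrix $G$ of Theorem 1 has positive determinant. This changes at most a sign in (5). Since $\Lambda_j'$ is contractible, $G$ is then homotopic to $I$. Theorem 1 yields an admissible feedback with
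$$h^j\circ\Phi_j=g^j\quad\text{near }\Lambda'_j. \tag{6}$$
Its support can be made arbitrarily small, and so can its magnitude, because $|u|\le C|h^j|$.

(iii) Say that a vector has *length at most $q$* if all but its last $q$ entries vanish. Suppose an execution leaves box $i$ at $x$, where $h^i(x)$ has length at most $q\le e_i$. Then $x\in Y_i$. By (5) and (6), the value of $g^{i+1}$ on entering the next box and the value of $h^{i+1}$ on leaving it both have length at most $\max(q-k_i,0)$.

Begin at a start $j$, where $q=c_j=e_j$. After the first transition the length is at most
$$c_j-k_j=\operatorname{rank}S_j-r,$$
and this bound does not increase afterward. It is at most $e_i$ at every non-isolated transition, by the definition of a start. At isolated transitions the requirement $q\le e_i=c_i$ is automatic. So the length is zero once (4) holds, which means that the execution is on the template.

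Finally, each $S_i$ is continuous and maps $\Lambda_i$ onto $\Lambda'_{i+1}$, and each $\Phi_i$ fixes the core. Executions starting close enough to $\Lambda_j$ therefore remain where (5) and (6) apply for these finitely many transitions. ∎

For isolated transitions the count (4) cannot be improved.

**Proposition 1.** *Suppose all transitions are isolated and (4) fails. Under any $C^1$ feedback in the boxes that vanishes on $M$, the states near $\Lambda_j$ that are on the template after $\ell$ transitions form a set of measure zero.*

*Proof.* The normal Jacobian of each flow map is invertible. The normal Jacobian of $S_i$ has nullity $k_i$, because $DS_i$ maps $TZ_i$ isomorphically onto $TZ_{i+1}$. By Sylvester's inequality, the normal Jacobian of the composition has rank at least $c_j-k_j-\dots-k_{j+\ell-1}>0$. The states in question therefore lie locally in a hypersurface. ∎

If each transition contains just one reset, then $k_i$ is the nullity of the map which that reset induces between the normal spaces of $M$. The same bound then holds for feedback that also acts outside the boxes.

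**Corollary 1.** *Let a periodic orbit have isolated transitions and satisfy Assumption 2, with $\dim\Sigma_j\ge1$ for all $j$. An admissible feedback can bring all nearby executions onto the orbit in a bounded number of cycles if and only if some transition has positive loss.*

### D. Global Anchoring

Theorem 2 describes a neighborhood of the core. If an existing controller already attracts a large set of states, the cutoff in Theorem 1 could create new invariant sets and spoil that basin. We prevent this by adding an exactly radial contraction. Its construction uses minimum-energy interpolation, as in optimal transport over linear systems [26].

**Lemma 1.** *Suppose the rank test holds at some phase for each point of a compact set $\Lambda\subset Z$. Let $h$ be a defining map and let $0<\mu<1$. There is an admissible feedback with*
$$h\circ\Phi=m\,h,$$
*where $m$ is a smooth function, $\mu\le m\le1$, and $m=\mu$ near $\Lambda$. The feedback and the displacement of $\Phi$ can be made arbitrarily small, with support arbitrarily close to $\Lambda\times[0,1]$.*

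*Proof.* Use the inputs (3) with $U=0$. By the Implicit Function Theorem, the terminal value of $h$ equals a given small $y$ for a unique small $\lambda(z,\zeta,y)$, and $\lambda(z,\zeta,\zeta)=0$. The state at phase $s$ is a smooth function of $(z,\zeta,y)$, with
$$\begin{aligned}
z(s)&=z+O(|\zeta|+|y|),\\
\zeta(s)&=\zeta+W(s,z)W(1,z)^{-1}(y-\zeta)+O(|\zeta|^2+|y|^2).
\end{aligned}$$

Fix a cutoff $\vartheta(z)$ that has small support and equals $1$ near $\Lambda$. For $\delta>0$, choose a smooth function $\theta:[0,\infty)\to[0,1]$ that equals $1$ near $0$, vanishes on $[\delta,\infty)$, and satisfies $|t\theta'(t)|\le\delta$. This is possible because $\int_0^\delta dt/t$ diverges. Set
$$m=1-(1-\mu)\vartheta(z)\theta(|\zeta|),\qquad y=m\zeta.$$
On the support of $1-m$ we have $D_\zeta y=mI+O(\delta)$ and $D_zy=O(\delta)$. Hence the map $\Psi_s:x(0)\mapsto x(s)$ has derivative
$$\begin{pmatrix}I&O(1)\\0&I-(1-m)W(s,z)W(1,z)^{-1}\end{pmatrix}+O(\delta).$$
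Since $0\le W(s,z)\le W(1,z)$, the eigenvalues of the lower right block lie in $[\mu,1]$. By compactness the derivative is invertible for small $\delta$.

Outside the support of $1-m$, the input vanishes and $\Psi_s$ is the identity. Thus $(x,s)\mapsto(\Psi_s(x),s)$ is a proper local diffeomorphism of $\Sigma\times[0,1]$, and hence a covering. It has one sheet over $s=0$, so it is a diffeomorphism. The inputs therefore define an admissible feedback, as in Theorem 1. Both the input and the displacement are $O(\delta)$. ∎

**Definition 2.** The core is *exponentially attracting* if:

1. each $\Lambda_j$ has dimension $r$, and $S_j(\Lambda_j)$ lies in the interior of $\Lambda_{j+1}$ relative to $Z_{j+1}$;
2. there are $\rho<1$ and continuous functions $V_j(z,\zeta)$, positive for $\zeta\ne0$ and positively homogeneous of degree one in $\zeta$, such that $V_{j+1}\circ S_j\le\rho V_j$ for $z\in\Lambda_j$ and small $\zeta$.

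Its *basin* consists of the states whose nominal executions eventually cycle through the boxes and approach the core.

Condition 2 does not depend on the defining maps. A change of defining map is linear in $\zeta$ to first order, and the remainder is absorbed by increasing $\rho$ slightly.

For isolated transitions, condition 2 is the usual notion of transverse exponential stability. Indeed, suppose the normal Jacobians $A_n(z)$ of $n$ successive transitions are $O(\rho_0^n)$ on the core, and let $\rho_0<\rho_1<1$. Then $\sum_{n\ge0}\rho_1^{-n}|A_n(z)\zeta|$ serves as $V_j$. In particular, every exponentially stable periodic orbit with isolated transitions satisfies Definition 2.

**Theorem 3 (Global Anchoring).** *Let a template satisfy Assumptions 1–3, with a start and with some $k_i\ge1$. If its core is exponentially attracting, the feedbacks of Theorem 2 can be chosen so that every execution from the nominal basin lands on $M$ in finite time and remains there.*

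*Proof.* In step (i) we split each box in two. In (ii) we use the first half to order the coordinates and the second half to contract them. In (iii) we show that the functions $V_j$ still decrease.

(i) For $z\in\Lambda_j$, consider the phases $\sigma$ such that the rank test holds both at some phase before $\sigma$ and at some phase after it. The test is an open condition, so these phases form a nonempty interval, and each of them also works for all nearby $z$. A partition of unity gives a smooth choice $\sigma(z)$. Reparameterizing the phase along nominal arcs, we may assume $\sigma=1/2$. Then Assumption 2 holds in each half of the box.

(ii) Use the defining maps $h^j,g^j$ and the balls $\Lambda'_j$ from the proof of Theorem 2, with $\zeta=h^j$. For small $\varepsilon$, the tubes
$$N_j=\{z\in\Lambda_j,\ V_j\le\varepsilon\}$$
satisfy $S_j(N_j)\subset\operatorname{int}N_{j+1}$. All feedbacks will be supported over the interiors of these tubes.

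Let $C$ be the constant given by Theorem 1 for the assignment (6) in the first half of box $j$. Since $V_j$ is comparable to $|\zeta|$, we can choose $\mu$ so small that
$$V_j(z',\mu\zeta')\le V_j(z,\zeta)\quad\text{whenever }z,z'\in\Lambda_j\text{ and }|\zeta'|\le C|\zeta|. \tag{7}$$
Choose $\eta>0$ with $(1+\eta)\rho<1$.

Apply Lemma 1 to $\Lambda'_j$ in the second half of the box, obtaining a flow map $\Phi^b$. It multiplies $\zeta$ by $m\le1$ and moves $z$ arbitrarily little. By homogeneity and uniform continuity, we may arrange that $V_j\circ\Phi^b\le(1+\eta)V_j$.

Now apply Theorem 1 in the first half, with support over the set where $m=\mu$. Call its flow map $\Phi^a$, and set $\Phi_j=\Phi^b\circ\Phi^a$. Near $\Lambda'_j$ we have $h^j\circ\Phi_j=\mu g^j$. The factor $\mu$ does not affect lengths, so the conclusion of Theorem 2 still holds.

(iii) The map $\Phi^a$ preserves its support, and on that support (7) gives $V_j\circ\Phi_j\le V_j$. Elsewhere $\Phi_j=\Phi^b$. Hence $V_j\circ\Phi_j\le(1+\eta)V_j$ throughout $N_j$.

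The closed-loop flow preserves $N_j$, because the feedback vanishes near its boundary. An execution that enters a tube therefore stays in the tubes, and the value of $V$ contracts by the factor $(1+\eta)\rho$ from each box to the next. The execution approaches the core, so Theorem 2 makes it land on $M$, where the feedback vanishes.

An execution from the nominal basin is unchanged until it enters a tube. It does enter one, because it approaches the core and $S_j(\Lambda_j)\subset\operatorname{int}N_{j+1}$. ∎

Under these hypotheses, any smooth controller that stabilizes a gait exponentially can be made to converge in finite time. The change is arbitrarily small in magnitude, keeps the controller smooth, and loses no part of its basin.

### E. Topological Obstructions

Both examples below have one box and a transition of the form $S(z,\zeta)=(z,L(z)\zeta)$. Let $X(z)$ be the normal Jacobian of the flow map of a $C^1$ feedback that vanishes on the template. Landing in a bounded number of cycles requires $L(z)X(z)$ to be nilpotent for every $z$ in the core.

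**Example 1 (Codimension two).** Let $\Lambda=[0,1]$ and $\zeta\in\mathbb R^2$, with
$$\frac{dz}{ds}=0,\qquad\frac{d\zeta}{ds}=(\cos\theta,\sin\theta)\,u,\qquad\theta=(s-z)^2.$$
Let $L(z)$ be a smooth rank-one matrix whose image is the horizontal line and whose kernel is the line at angle $-10z$. Assumptions 1 and 2 hold, with $k=1$.

Nilpotence requires $X(z)$ to carry the horizontal line to this kernel. Let $\alpha(s,z)$ be the continuous angle of the linearized closed-loop solution that starts with $\alpha(0,z)=0$. Then $\alpha(1,z)+10z$ is a continuous function with values in $\pi\mathbb Z$, so
$$\alpha(1,1)-\alpha(1,0)=-10.$$

Whenever $\alpha-\theta\in\pi\mathbb Z$, the input acts radially, and so $\partial_s(\alpha-\theta)=-\partial_s\theta$. For $z=0$, this prevents $\alpha-\theta$ from rising to $\pi$, which gives $\alpha(1,0)\le\pi+1$. For $z=1$, it prevents $\alpha-\theta$ from falling below $-\pi$, which gives $\alpha(1,1)\ge-\pi$. Hence $\alpha(1,1)-\alpha(1,0)\ge-2\pi-1>-10$, a contradiction. Assumption 3 therefore cannot be dropped.

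**Example 2 (A core that is not a ball).** Let $z$ range over a circle, and let $\zeta\in\mathbb R^3$ be fully actuated. Let $L(z)$ be the orthogonal projection whose kernel is spanned by $(\cos\frac z2,\sin\frac z2,0)$. These kernels form a Möbius line bundle.

Suppose $N=LX$ is nilpotent. It has nullity one, so it has a single Jordan block. Each of the three line bundles $\ker N^{i+1}/\ker N^i$ is then isomorphic to $\ker N$, and hence to the Möbius bundle. Their sum is not orientable, yet it is isomorphic to the trivial bundle with fiber $\mathbb R^3$. This is a contradiction.

## IV. Applications

We verify the hypotheses for an underactuated hopper in Section IV-A and for simultaneous footfalls in Section IV-B. In Section IV-C we construct templates with prescribed dynamics.

### A. A Hopper with Many Masses and One Actuator

We extend the two-mass hopper of [3] to a vertical chain of masses $m_0,\dots,m_n$ at heights $x_0,\dots,x_n$, with neighbors joined by linear springs. The foot $m_0$ experiences viscous drag with coefficient $b>0$ in the air and lands plastically. One actuator acts in parallel with the lowest spring. Consider any periodic hopping motion, generated by any smooth feedback, whose liftoff and touchdown are transverse. Place one box in stance and one in flight.

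In both domains the equations are affine. The rank test therefore asks that the Kalman controllable subspace, together with the tangent space of the template, span the state space.

In stance, the upper $n$ masses form a chain driven at one end. This system is controllable, since its state and input can be computed from $x_n$ and its derivatives.

In flight, cancel the lowest spring by feedback, which does not change the controllable subspace. The input then drives two controllable subsystems. The upper chain has $2n$ eigenvalues on the imaginary axis, including $0$, while the foot has eigenvalues $0$ and $-b/m_0$. The dimension of the controllable subspace is the degree of the least common multiple of the two characteristic polynomials, namely $2n+1$.

This subspace is the kernel of the functional $bx_0+\sum_im_i\dot x_i$, whose rate of change is independent of the input. That rate is minus the total weight and is nonzero, so the direction of motion supplies the missing dimension. Assumption 2 thus holds in both boxes.

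The stance and flight sections have dimensions $2n-1$ and $2n+1$. Liftoff gives an immersion, with loss $0$. Touchdown gives a submersion, with loss $2$. Theorem 2 and Proposition 1 yield the following.

**Corollary 2.** *A smooth feedback through the single actuator brings every stance state near the gait exactly onto the gait in $n$ hops. No $C^1$ feedback that preserves the gait and its inputs does so in fewer.*

By comparison, when the return map is nondegenerate, the subsystem provided by [3] has dimension $2n$.

### B. Simultaneous Footfalls

Consider a mechanical system with $d$ degrees of freedom, and a template along which $\nu$ independent scalar constraints become active at the same instant. Suppose they are reached transversely and the impact is plastic. Suppose also that nearby executions end with all $\nu$ constraints active, and that the outcome depends continuously on the state. We do not assume that it is differentiable, which in general it is not [8].

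Let $Y_j$ be the set of states whose $\nu$ impacts coincide. It is the projection along the flow of the submanifold on which all $\nu$ constraint functions vanish, so it has dimension $2d-\nu$. On $Y_j$ the reset projects the velocity onto the tangent space of the constraint manifold. Thus $S_j|_{Y_j}$ is a submersion onto a section of dimension $2(d-\nu)-1$, and
$$k_j=\nu+1.$$

If the other transitions are isolated, then $j+1$ is a start, because $\operatorname{rank}S_{j+1}\le2(d-\nu)-1\le\dim Y_j$. Under Assumptions 2 and 3, Theorem 2 applies.

Its proof shows more. Once an execution has passed the start, it lies in $Y_j$ at each later touchdown. The feet then land *exactly* together, even before the execution reaches the template, so the nonsmooth part of the dynamics is never visited again.

### C. Prescribed Templates

Throughout this section we work near a periodic orbit with isolated transitions, at least one of which has positive loss.

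*1) Body dynamics and a spare actuator.* Suppose some actuators already impose a desired model on the body, as the stance legs do in the polyped of [3]. That is, each box has coordinates $x=(z,w)$ centered on the orbit, $dz/ds=0$ for all values of the remaining inputs, and
$$S_j(z,w)=(T_j(z),\,\ast),$$
where the local diffeomorphisms $T_j$ describe the desired model. Suppose the remaining inputs, of which there may be only one, satisfy the rank test for the internal coordinates $w$ along the orbit.

The set $S_{j-1}(\{w=0\})$ is a graph $w=\varphi_j(z)$. As in step (ii) of Theorem 1, there is a smooth input $u(s,z)$, vanishing at $z=0$, that steers $\varphi_j(z)$ to $w=0$ within box $j$. Since $z$ is constant in the box, this input is a state feedback. Cut it off away from the orbit and adopt it as nominal.

The graphs now form a template whose core consists of points. The losses and the transverse linearization are unchanged. By Theorem 2, the system reduces in finite time to a graph over the body coordinates that carries exactly the desired model. No stability or invariance condition on the uncontrolled internal dynamics is needed.

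*2) Arbitrary return maps.* Suppose instead that the orbit itself satisfies Assumption 2.

**Corollary 3.** *Let $r\le\min_j\operatorname{rank}S_j$, and let $T$ be any germ of a diffeomorphism of $(\mathbb R^r,0)$. There is a smooth feedback under which all executions near the orbit land, in a bounded number of cycles, on an $(r+1)$-dimensional invariant subsystem whose return map is smoothly conjugate to $T$.*

*Proof.* Choose germs of embeddings $\iota_j:\mathbb R^r\to\Sigma_j$ through the orbit such that each $S_j\circ\iota_j$ is an embedding. By Theorem 1, the flow map $\Phi_j$ can be any orientation-preserving germ that fixes the orbit. We may therefore arrange that
$$\Phi_j\circ S_{j-1}\circ\iota_{j-1}=\iota_j\circ T_j.$$
Here $T_j$ is an arbitrary diffeomorphism germ if $\dim\Sigma_j>r$, and is the identity or a reflection otherwise. A box with $k_j\ge1$ has $\dim\Sigma_j>r$, so the $T_j$ can be chosen with composition $T$.

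Adopt this feedback as nominal. It vanishes on the orbit, so the rank test still holds, and it holds in particular modulo the new template. Apply Theorem 2. ∎

## V. Discussion

The number of dimensions that an impact removes limits the speed of exact reduction by smooth feedback. Under transverse controllability it does not limit the extent of that reduction, and it does not dictate the reduced dynamics. One lost dimension per cycle is enough to anchor a feasible template in a body of any size. The controller needs no clock, memory, switching, or singular gain. This confirms, for a broad class of systems, the proposal in [3] that hybrid reduction can serve as a design principle.

The results have limits. The feedback uses the full state and an exact model, and like other deadbeat laws it generally loses exactness under model error. Its magnitude is small because it acts near the template, but its derivatives may be large and the neighborhood in Theorem 2 may be small. We require controllability within each box and at least one isolated transition. Cycles in which every transition is simultaneous are not covered.

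## Appendix: Families of Linear Systems

Here we prove the linear result used in Theorem 1. Rapid oscillation makes a controllable system flexible: $N$ turns can absorb $N$ small corrections. But the oscillation can be constructed only locally in the parameter, and switching it on disturbs the transition matrix. We show that this disturbance is a product of only $O(\log N)$ small factors.

### A. One Turn

Let $A$ be the $c\times c$ matrix with ones on the superdiagonal and zeros elsewhere, and let $e$ be the last basis vector. For an integrable row vector $\kappa(t)$ on $[0,1]$, let $E(\kappa)$ be the transition matrix of $y'=(A+e\kappa)y$ over that interval.

**Lemma 2.** *There are $\delta>0$ and a continuous map $a\mapsto\kappa(a)\in L^1$, defined for matrices with $\|a\|\le\delta$, such that $E(\kappa(a))=\exp a$.*

*Proof.* Choose a constant $\kappa_0$ such that the companion matrix $A_0=A+e\kappa_0$ has distinct eigenvalues in $2\pi i\mathbb Z$. Then $e^{A_0}=I$. The Gramian
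$$\Gamma(t)=\int_0^te^{-t'A_0}ee^\top e^{-t'A_0^\top}dt'$$
is invertible at $t=1$. For small $a$, the matrix
$$X(t)=e^{tA_0}\big(I+\Gamma(t)\Gamma(1)^{-1}(\exp a-I)\big)$$
is invertible on $[0,1]$ and runs from $I$ to $\exp a$. It satisfies $X'=A_0X+ew$ for a row vector $w(t)$ that is continuous in $a$ and vanishes at $a=0$. Take $\kappa(a)=\kappa_0+wX^{-1}$. ∎

### B. Factoring Paths

**Lemma 3.** *Let $c\ne2$. There is a constant $C$ with the following property. Every path $L:[0,1]\to GL^+(c)$ with $\|L\|,\|L^{-1}\|\le R$, where $R\ge2$, is a pointwise product of at most $C\log R$ paths $\exp a_i(t)$, with $a_i$ continuous and $\|a_i\|\le1$. For constant paths this also holds when $c=2$.*

*Proof.* Write $L=O\exp H$, with $O(t)\in SO(c)$ and $H(t)$ symmetric. Then $\|H\|\le\log R$, so $\exp H$ is a product of $\lceil\log R\rceil$ factors of the required kind. It remains to factor $O$ into boundedly many. This is clear if $c=1$ or the path is constant.

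For $c\ge3$, lift $O$ to the compact simply connected group $\mathrm{Spin}(c)$, and fix a fine triangulation of that group. By simplicial approximation, the lifted path differs by one small factor from a path in the $1$-skeleton.

The inclusion of the $1$-skeleton is null-homotopic. Fix a homotopy $\mathcal H_\tau$ from the constant map at the identity element to this inclusion. Each point $x$ of the skeleton is the ordered product of the elements
$$\mathcal H_{i/n}(x)\,\mathcal H_{(i-1)/n}(x)^{-1},\qquad i=n,\dots,1.$$
These depend continuously on $x$. By uniform continuity they are all close to the identity for a sufficiently large $n$, which does not depend on the path. Project to $SO(c)$ and take logarithms. ∎

### C. Assigning the Transition Matrix

**Lemma 4.** *Let $\Lambda$ be a compact metric space, and let $B:[0,1]\times\Lambda\to\mathbb R^{c\times p}$ have continuous $s$-derivatives of all orders. Suppose that for each $z$ the rank test holds at some $s\in(0,1)$. Suppose $c\ne2$ or $\Lambda$ is a point. If $G:\Lambda\to GL(c)$ is homotopic to $I$, then there is a continuous map $z\mapsto K(\cdot,z)\in L^1$ for which the transition matrix of $\zeta'=BK\zeta$ over $[0,1]$ is $G(z)$.*

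*Proof.* In step (i) we find local windows in which the system is a chain of integrators. In (ii) we insert $N$ turns in each window. In (iii) we factor the resulting error, and in (iv) we cancel it.

(i) Suppose the rank test holds at $(s_0,z_0)$. For each column $B_i$, the functions $\eta B_i(\cdot,z_0)$, with $\eta$ a row vector, form a finite-dimensional space. So only finitely many finite orders of vanishing at $s_0$ occur. Let the integer $q$ exceed all of them, and set
$$v(s)=\big(1,(s-s_0)^q,\dots,(s-s_0)^{(p-1)q}\big)^\top,\qquad b=Bv.$$

For $\eta\ne0$, the rank test shows that some $\eta B_i$ vanishes to finite order. The first such $i$ determines the order of $\eta b$, which is therefore finite. Thus the entries of $b(\cdot,z_0)$ span a $c$-dimensional space having a basis with distinct finite orders of vanishing. The leading Taylor coefficient of its Wronskian is a nonzero multiple of a Vandermonde determinant. Hence $[b,b',\dots,b^{(c-1)}]$ is invertible on some closed interval in $(0,1)$, for all $z$ near $z_0$.

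On that interval define the row vector $\xi(s,z)$ by
$$\xi b^{(i)}=0\quad(i<c-1),\qquad\xi b^{(c-1)}=(-1)^{c-1}.$$
Differentiation gives $\xi^{(i)}b^{(l)}=0$ for $i+l<c-1$, and $\xi^{(i)}b^{(l)}=(-1)^l$ for $i+l=c-1$. So the matrix $\Theta$ with rows $\xi,\xi',\dots,\xi^{(c-1)}$ is invertible. The substitution
$$y=\Theta\zeta,\qquad u=v\,(w-\xi^{(c)}\zeta) \tag{8}$$
turns the system into $y'=Ay+ew$.

By compactness we obtain an open cover $O_1,\dots,O_\nu$ of $\Lambda$ and corresponding intervals, which we call *windows*. Shrink the windows to make them disjoint, and number them in order of increasing $s$. Let $\Theta_\alpha(z)$ be the value of $\Theta$ at the beginning of window $\alpha$. Taking the $O_\alpha$ small, we may assume that $\Theta_\alpha$ takes values in a compact convex subset of $GL(c)$, and so extends continuously to a map $\Lambda\to GL(c)$.

Choose a partition of unity $\phi_\alpha$ and continuous functions $\psi_\alpha,\chi_\alpha,\omega_\alpha:\Lambda\to[0,1]$, all supported in $O_\alpha$. We require each function in the list $\phi_\alpha,\psi_\alpha,\chi_\alpha,\omega_\alpha$ after the first to equal $1$ on the support of its predecessor.

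(ii) Divide a window of length $\tau$ into $N$ equal parts, and set
$$\Delta=\operatorname{diag}\big(1,\tau/N,\dots,(\tau/N)^{c-1}\big).$$
Rescaling time on one part and replacing $y$ by $\Delta y$ restores the chain of integrators on $[0,1]$. Applying correspondingly rescaled gains $\kappa_1,\dots,\kappa_N$ on the $N$ parts gives the transition matrix
$$\Delta^{-1}E(\kappa_N)\cdots E(\kappa_1)\Delta. \tag{9}$$

For $t\in[0,1]$, switch on the turns one at a time by setting
$$\kappa_i=\min\big(1,\max(0,Nt-i+1)\big)\,\kappa(0).$$
Let $L(t)$ be the resulting matrix (9). Then $L(0)=e^{\tau A}$ and $L(1)=I$. In general $L(t)=\Delta^{-1}e^{lA}E(t'\kappa(0))\Delta$ for some $l\le N$ and $t'\in[0,1]$. Since $A$ is nilpotent, $\|L\|$ and $\|L^{-1}\|$ are bounded by a polynomial in $N$. We write $L_\alpha$ and $\Delta_\alpha$ for these objects in window $\alpha$.

In window $\alpha$, use these gains with $t=\chi_\alpha(z)$, and multiply the input (8) by $\omega_\alpha(z)$. Use zero input outside the windows. Let $X_\alpha(z)$ be the transition matrix of $\zeta$ across window $\alpha$, and let $X_\alpha^0(z)$ be the one obtained with $w=0$. Since $\omega_\alpha=1$ wherever $\chi_\alpha\ne0$,
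$$X_\alpha=X_\alpha^0\,\Theta_\alpha^{-1}L_\alpha(0)^{-1}L_\alpha(\chi_\alpha)\,\Theta_\alpha. \tag{10}$$
The map $X^0_\alpha$ does not depend on $N$. It is homotopic to $I$, by scaling its input to zero.

(iii) Call a sequence of maps $\Lambda\to GL(c)$, indexed by $N$, *short* if its $N$th member is a product of $O(\log N)$ factors $\exp a_i(z)$, where the $a_i$ are continuous and bounded independently of $N$.

Shortness is preserved by products, by inverses, and by conjugation by a fixed continuous map. A fixed map homotopic to $I$ is short, as one sees by subdividing the homotopy. The matrices $\Delta_\alpha$ are short, and so are the maps $L_\alpha(\chi_\alpha)$, by Lemma 3. This is the only use of the hypothesis that $c\ne2$ or $\Lambda$ is a point.

By (10), the partial products $\Pi_\alpha=X_\alpha\cdots X_1$, with $\Pi_0=I$, are short. For a list of exponents $\mathbf a=(a_i)$ and a function $\varphi:\Lambda\to[0,1]$, write $\mathbf a[\varphi]$ for the ordered product of the factors $\exp(\varphi a_i)$. Choose short factorizations
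$$\Pi_\nu^{-1}G=\mathbf a[1],\qquad\Delta_\alpha\Theta_\alpha\Pi_{\alpha-1}\Theta_\alpha^{-1}=\mathbf q_\alpha[1].$$
Set $\sigma_\alpha=\phi_1+\dots+\phi_\alpha$ and $\sigma_0=0$, and define
$$G_\alpha=\mathbf a[\sigma_\alpha]\,\mathbf a[\sigma_{\alpha-1}]^{-1},\qquad C_\alpha=(\Delta_\alpha\Theta_\alpha\Pi_{\alpha-1})\,G_\alpha\,(\Delta_\alpha\Theta_\alpha\Pi_{\alpha-1})^{-1}.$$
Then $G_\nu\cdots G_1=\Pi_\nu^{-1}G$. Moreover,
$$C_\alpha=\mathbf q_\alpha[\psi_\alpha]\,\Theta_\alpha\,\mathbf a[\psi_\alpha\sigma_\alpha]\,\mathbf a[\psi_\alpha\sigma_{\alpha-1}]^{-1}\,\Theta_\alpha^{-1}\,\mathbf q_\alpha[\psi_\alpha]^{-1}.$$
This identity is clear where $\psi_\alpha=1$. Elsewhere $\sigma_\alpha=\sigma_{\alpha-1}$, and both sides equal $I$.

Thus $C_\alpha$ is a product of $O(\log N)$ exponentials whose exponents are bounded and vanish outside the support of $\psi_\alpha$. Splitting each factor into boundedly many equal ones, we make the exponents have norm at most the $\delta$ of Lemma 2. For large $N$ there are fewer than $N$ factors. Padding with zeros, we obtain
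$$C_\alpha=\exp b_N\cdots\exp b_1,\qquad\|b_i\|\le\delta,$$
where each $b_i$ is continuous and vanishes outside the support of $\psi_\alpha$.

(iv) On the support of $\psi_\alpha$, all $N$ gains in window $\alpha$ equal $\kappa(0)$. Replace the $i$th by $\kappa(b_i(z))$ there, and leave the gains unchanged elsewhere. The new gains are continuous in $z$, because $b_i$ vanishes off that support.

By (9) and Lemma 2, the transition matrix across the window becomes
$$X_\alpha\,(\Delta_\alpha\Theta_\alpha)^{-1}C_\alpha\,\Delta_\alpha\Theta_\alpha=X_\alpha\Pi_{\alpha-1}G_\alpha\Pi_{\alpha-1}^{-1}=\Pi_\alpha G_\alpha\Pi_{\alpha-1}^{-1}.$$
The product over all windows telescopes to $\Pi_\nu G_\nu\cdots G_1=G$. ∎

## References

[1] R. J. Full and D. E. Koditschek, "Templates and anchors: neuromechanical hypotheses of legged locomotion on land," *J. Exp. Biol.*, vol. 202, 1999.

[2] P. Holmes, R. J. Full, D. Koditschek, and J. Guckenheimer, "The dynamics of legged locomotion: models, analyses, and challenges," *SIAM Rev.*, vol. 48, 2006.

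[3] S. A. Burden, S. Revzen, and S. S. Sastry, "Model reduction near periodic orbits of hybrid dynamical systems," *IEEE Trans. Automat. Control*, vol. 60, 2015; arXiv:1308.4158.

[4] E. Wendel and A. D. Ames, "Rank deficiency and superstability of hybrid systems," *Nonlinear Anal. Hybrid Syst.*, vol. 6, 2012.

[5] N. Katayama and Y. Susuki, "Koopman operators for global analysis of hybrid limit-cycling systems: construction and spectral properties," arXiv:2411.04052.

[6] S. Teng, H. Liu, and K. Sreenath, "Embedding hybrid systems into continuous latent vector fields," arXiv:2606.10596.

[7] S. A. Burden, S. S. Sastry, D. E. Koditschek, and S. Revzen, "Event-selected vector field discontinuities yield piecewise-differentiable flows," *SIAM J. Appl. Dyn. Syst.*, vol. 15, 2016.

[8] A. M. Pace and S. A. Burden, "Piecewise-differentiable trajectory outcomes in mechanical systems subject to unilateral constraints," arXiv:1610.05645.

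[9] E. R. Westervelt, J. W. Grizzle, and D. E. Koditschek, "Hybrid zero dynamics of planar biped walkers," *IEEE Trans. Automat. Control*, vol. 48, 2003.

[10] I. Poulakakis and J. W. Grizzle, "The spring loaded inverted pendulum as the hybrid zero dynamics of an asymmetric hopper," *IEEE Trans. Automat. Control*, vol. 54, 2009.

[11] A. S. Shiriaev, L. B. Freidovich, and S. V. Gusev, "Transverse linearization for controlled mechanical systems with several passive degrees of freedom," *IEEE Trans. Automat. Control*, vol. 55, 2010.

[12] X. Da and J. W. Grizzle, "Combining trajectory optimization, supervised machine learning, and model structure for mitigating the curse of dimensionality in the control of bipedal robots," *Int. J. Robot. Res.*, vol. 38, 2019.

[13] J. W. Grizzle, G. Abba, and F. Plestan, "Asymptotically stable walking for biped robots: analysis via systems with impulse effects," *IEEE Trans. Automat. Control*, vol. 46, 2001.

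[14] B. Morris and J. W. Grizzle, "Hybrid invariant manifolds in systems with impulse effects with application to periodic locomotion in bipedal robots," *IEEE Trans. Automat. Control*, vol. 54, 2009.

[15] S. G. Carver, N. J. Cowan, and J. M. Guckenheimer, "Lateral stability of the spring-mass hopper suggests a two-step control strategy for running," *Chaos*, vol. 19, 2009.

[16] P. Brunovský, "Controllability and linear closed-loop controls in linear periodic systems," *J. Differential Equations*, vol. 6, 1969.

[17] R. W. Brockett, "Optimal control of the Liouville equation," *AMS/IP Stud. Adv. Math.*, vol. 39, 2007.

[18] A. A. Agrachev and M. Caponigro, "Controllability on the group of diffeomorphisms," *Ann. Inst. H. Poincaré Anal. Non Linéaire*, vol. 26, 2009.

[19] M. Abdelgalil and T. T. Georgiou, "Collective steering in finite time: controllability on $GL^+(n,\mathbb R)$," arXiv preprint, 2024.

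[20] J.-M. Coron, "Global asymptotic stabilization for controllable systems without drift," *Math. Control Signals Systems*, vol. 5, 1992.

[21] J. A. Little, "Nondegenerate homotopies of curves on the unit 2-sphere," *J. Differential Geom.*, vol. 4, 1970.

[22] N. C. Saldanha and B. Shapiro, "Spaces of locally convex curves in $S^n$ and combinatorics of the group $B^+_{n+1}$," *J. Singul.*, vol. 4, 2012.

[23] A. Calder and J. Siegel, "On the width of homotopies," *Topology*, vol. 19, 1980.

[24] M. W. Hirsch, *Differential Topology*. Springer, 1976.

[25] L. M. Silverman and H. E. Meadows, "Controllability and observability in time-variable linear systems," *SIAM J. Control*, vol. 5, 1967.

[26] Y. Chen, T. T. Georgiou, and M. Pavon, "Optimal transport over a linear dynamical system," *IEEE Trans. Automat. Control*, vol. 62, 2017.
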